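\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor}{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\orb}{\mathcal{O}_{\mF}G}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\ccd}{\underline{\underline{\mathrm{cd}}}}

\title[Groups of virtually cyclic dimension one]{An elementary proof that groups of virtually cyclic dimension one are locally virtually cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Degrijse's theorem that a group of Bredon cohomological dimension at most one for the family of virtually cyclic subgroups is locally virtually cyclic. The argument applies to every family that contains the cyclic subgroups.
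\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group and let $\mF$ be a family of subgroups of $G$, that is, a non-empty set of subgroups closed under conjugation and passage to subgroups. The geometric dimension $\gd_{\mF}(G)$ is the least dimension of a $G$-CW-complex whose stabilizers lie in $\mF$ and in which every member of $\mF$ has a contractible fixed point set. It is bounded below by the Bredon cohomological dimension $\cd_{\mF}(G)$, whose definition we recall in Section 2. One may ask whether $\cd_{\mF}(G)\leq 1$ forces $\gd_{\mF}(G)\leq 1$; see \cite{GMP} for this conjecture. For the trivial family this is the theorem of Stallings and Swan \cite{Stallings,Swan}, and for the family of finite subgroups it is due to Dunwoody \cite{Dunwoody}. Grant, Meir and Patchkoria \cite{GMP} settled the case where $G$ is finite.

For the family of virtually cyclic subgroups, where one writes $\ccd(G)$ for $\cd_{\mF}(G)$, the question was raised by Fluch and Leary \cite{FluchLeary}. Degrijse \cite{Degrijse} answered it for countable groups, by proving that every group with $\ccd(G)\leq 1$ is locally virtually cyclic. His proof, the only earlier one that we know, combines the theorems of Stallings and Dunwoody, the exact sequence of L\"uck and Weiermann \cite{LuckWeiermann}, a study of relative ends, and a rational version of a splitting theorem of Kropholler \cite{Kropholler}. We give a proof that needs none of these and yields a more general statement.

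\begin{mainthm}
Let $\mF$ be a family of subgroups of a group $G$ that contains every cyclic subgroup. If $\cd_{\mF}(G)\leq 1$, then every finitely generated subgroup of $G$ has a finite index subgroup that belongs to $\mF$. In particular, if $\ccd(G)\leq 1$, then $G$ is locally virtually cyclic.
\end{mainthm}

The proof is completed in Section 5, where we also deduce the following.

\begin{cor}
Let $G$ be countable. Let $\mF$ be a family of finitely generated subgroups that contains the cyclic subgroups and is closed under passage to finite index overgroups, such as the family of virtually cyclic or of virtually polycyclic subgroups. Then
\[
\cd_{\mF}(G)\leq 1 \Longleftrightarrow \gd_{\mF}(G)\leq 1 \Longleftrightarrow \text{every finitely generated subgroup of $G$ lies in $\mF$}.
\]
\end{cor}

The idea is as follows. The hypothesis $\cd_{\mF}(G)\leq 1$ gives an equivariant and additive way of joining any two points of the $G$-set $V=\coprod_{H\in\mF}G/H$ by a $1$-chain. A finitely generated subgroup $K$ then acts on a graph in which every path between two points of an orbit passes close to every vertex of the chain that joins them. If this graph were unbounded, some element of $K$ would act on it as a translation. That is impossible, because each element fixes a point of $V$. So the graph is bounded, and taking a circumcentre produces a finite $K$-orbit in $V$.

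Each step has precedents. Splitting the map onto an augmentation module is the usual starting point in dimension one (see \cite{Dunwoody,DicksDunwoody}). The property of paths just described is a form of Manning's bottleneck condition \cite{Manning}. The closest earlier work on this step is that of Margolis \cite[Th.~10.2]{Margolis}, who uses that condition to show that quasi-geodesic spaces of coarse cohomological dimension one are quasi-trees. The construction of a translation is a classical argument about ends (see \cite{Hopf,Halin,KronMoller}, and compare the double skewering lemma of \cite{CapraceSageev}). The last step is the Hilbert space proof of a theorem of Brailovsky, Pasechnik and Praeger \cite{BPP} on almost invariant sets (see \cite{Cornulier}). The point of combining them is that no action on a tree has to be constructed. Thus we also avoid the general splitting theorems now available, such as Petrosyan's solution of the Kropholler conjecture \cite{Petrosyan}. All the steps are proved in full below.

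\section{Preliminaries}

We refer to \cite{Fluch} for background on Bredon cohomology. The orbit category $\orb$ consists of the $G$-sets $G/H$ with $H\in\mF$ and the $G$-maps between them. An $\orb$-module is a contravariant functor from $\orb$ to abelian groups, and exactness is tested objectwise. A $G$-set $Y$ defines a module $\Z[-,Y]\colon G/H\mapsto \Z[Y^H]$, which is free if the stabilizers of $Y$ lie in $\mF$. The number $\cd_{\mF}(G)$ is the projective dimension of the constant module $\underline{\Z}$.

From now on we put
\[
V=\coprod_{H\in\mF}G/H .
\]
The stabilizers of $V$ lie in $\mF$, and every member of $\mF$ fixes a point of $V$. We regard a pair $(p,q)\in V\times V$ as an edge with ends $p$ and $q$, and set $\partial(p,q)=q-p$. Paths may traverse edges in either direction. Elements of $\Z[V\times V]$ are called chains, and $|c|$ denotes the sum of the absolute values of the coefficients of a chain $c$. The following lemma is our only use of the hypothesis on the dimension.

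\begin{lemma}\label{lem: chains}
If $\cd_{\mF}(G)\leq 1$, then there are chains $[u,v]$, for $u,v\in V$, such that
\[
\partial[u,v]=v-u,\qquad [u,v]+[v,w]=[u,w],\qquad g[u,v]=[gu,gv]
\]
for all $u,v,w\in V$ and $g\in G$. The support of $[u,v]$ contains a path from $u$ to $v$.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of the augmentation $\Z[-,V]\to\underline{\Z}$. The augmentation is surjective and $\Z[-,V]$ is free, so $I$ is projective. The map $\partial\colon\Z[-,V\times V]\to I$ is surjective, because $I(G/H)$ is spanned by differences of points of $V^H$. Hence it has a section. Evaluating this section at $G/1$ gives a $\Z[G]$-linear map $\sigma$, and the chains $[u,v]=\sigma(v-u)$ satisfy the three identities.

Let $W$ be the set of points that can be reached from $u$ along edges in the support of $[u,v]$. Each of these edges has both or neither of its ends in $W$. So the coefficients of $\partial[u,v]=v-u$ at the points of $W$ add up to zero. As $u\in W$, we get $v\in W$.
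\end{proof}

We also recall the circumcentre lemma (see \cite[II.2.7]{BridsonHaefliger}).

\begin{lemma}\label{lem: centre}
A group that acts isometrically on a Hilbert space with a bounded orbit $Y$ has a fixed point.
\end{lemma}

\begin{proof}
The function $\rho(\xi)=\sup_{y\in Y}\|\xi-y\|^2$ is continuous and invariant, and the parallelogram law gives
$\rho\big(\tfrac{\xi+\eta}{2}\big)+\tfrac14\|\xi-\eta\|^2\leq\tfrac12\big(\rho(\xi)+\rho(\eta)\big)$.
So every minimizing sequence is Cauchy, and $\rho$ attains its minimum at exactly one point. This point is fixed.
\end{proof}

\section{Translations of graphs}

Graphs need not be locally finite, and a connected graph carries its path metric $d$. We identify a set of vertices with the subgraph that it spans.

\begin{lemma}\label{lem: translation}
Let $a$ and $b$ be automorphisms of a connected graph $X$, and let $B$ be a non-empty connected set of vertices. If $aB$ and $bB$ lie in different components of $X\setminus B$, then one of $a$, $b$, $ab$ has an unbounded orbit.
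\end{lemma}

\begin{proof}
Let $P\supseteq aB$ and $Q\supseteq bB$ be the two components. The set $X\setminus P$ is connected, since it consists of $B$ and of components attached to $B$. It misses $aB$, so it lies in a single component of $X\setminus aB$. Now $aP$ and $aQ$ are different components of $X\setminus aB$, so one of them is contained in $P$. This gives the first line below, and the second follows by symmetry:
\begin{align*}
a(P\cup B)\subseteq P \quad&\text{or}\quad a(Q\cup B)\subseteq P,\\
b(Q\cup B)\subseteq Q \quad&\text{or}\quad b(P\cup B)\subseteq Q.
\end{align*}
If both inclusions on the right hold, then $ab(P\cup B)\subseteq P$. So in every case $g(C\cup B)\subseteq C$ for some $g\in\{a,b,ab\}$ and $C\in\{P,Q\}$.

Take $y\in C$. Every neighbour of a vertex of $C$ lies in $C\cup B$. Hence, by induction on $n$, the ball of radius $n$ about $g^ny$ lies in $C$. Therefore $d(g^ny,B)>n$ for all $n\geq 0$.
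\end{proof}

\section{Finitely generated subgroups}

In this section we assume that $\mF$ contains the cyclic subgroups and that $\cd_{\mF}(G)\leq1$. Fix chains $[u,v]$ as in Lemma \ref{lem: chains} and a point $x\in V$. Note that additivity implies $[u,u]=0$ and $[v,u]=-[u,v]$.

\begin{proposition}\label{prop: bounded}
If $K\leq G$ is finitely generated, then $\sup_{g\in K}\big|[x,gx]\big|<\infty$.
\end{proposition}

\begin{proof}
Let $S$ be a finite symmetric generating set of $K$. Choose a finite set $A\subseteq V$ containing $x$ and $Sx$, such that $[x,sx]$ is supported in $A\times A$ for every $s\in S$. Let $X$ be the $K$-graph with vertex set $KA$ and edge set $K(A\times A)$. It is connected, because each $gA$ spans a complete graph and $gsx\in gA\cap gsA$ for $g\in K$ and $s\in S$. Every vertex is within distance $1$ of $Kx$.

If $u,v\in Kx$, then $[u,v]$ is a sum of $K$-translates of the chains $[x,sx]$, so it is supported on edges of $X$. By Lemma \ref{lem: chains},
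\begin{equation}\label{eq: path}
\text{for $u,v\in Kx$, the support of $[u,v]$ contains a path in $X$ from $u$ to $v$.}
\end{equation}
Each $g\in K$ fixes some $y\in V$, as $\langle g\rangle\in\mF$. Then $[x,g^nx]=[x,y]-g^n[x,y]$, and \eqref{eq: path} gives $d(x,g^nx)\leq 2\,\big|[x,y]\big|$ for all $n$. Thus
\begin{equation}\label{eq: elliptic}
\text{every element of $K$ has bounded orbits in $X$.}
\end{equation}

Say that a chain \emph{visits} a vertex if that vertex is an end of an edge in its support. Since $X$ is connected and has finitely many orbits of edges, there is an integer $r\geq 0$ with the following property. For every edge $(p,q)$ of $X$, we have $\big|[p,q]\big|\leq r$, and all vertices of $X$ visited by $[p,q]$ are within distance $r$ of $p$. For a path $u=p_0,p_1,\ldots,p_n=v$ in $X$ we have $[u,v]=\sum_i[p_{i-1},p_i]$. It follows that $\big|[u,v]\big|\leq r\,d(u,v)$, and that
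\begin{equation}\label{eq: bottleneck}
\text{every path in $X$ from $u$ to $v$ comes within $r$ of each vertex of $X$ visited by $[u,v]$.}
\end{equation}

It now suffices to show that $X$ is bounded. Suppose it is not, and choose $u,v\in Kx$ with $d(u,v)\geq 4r+8$. By \eqref{eq: path}, the chain $[u,v]$ visits a vertex $w$ of $X$ with $d(u,w)=2r+4$, and then $d(w,v)\geq 2r+4$. After translating $u$, $v$ and $w$ by an element of $K$, we may assume that $d(x,w)\leq1$. Write $u=ax$ and $v=bx$ with $a,b\in K$, and let $B$ be the ball of radius $r+1$ about $x$. The balls $aB$ and $bB$ are connected. They miss $B$, because their centres $u$ and $v$ are at distance at least $2r+3$ from $x$. By \eqref{eq: bottleneck}, every path from $u$ to $v$ meets $B$. So $aB$ and $bB$ lie in different components of $X\setminus B$, and Lemma \ref{lem: translation} contradicts \eqref{eq: elliptic}.
\end{proof}

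\section{Proof of the Main Theorem}

We keep the notation of Section 4, and let $K\leq G$ be finitely generated. By Lemma \ref{lem: chains}, the maps
\[
\xi\longmapsto g\xi+[x,gx]\qquad(g\in K)
\]
define an isometric action of $K$ on the real Hilbert space $\ell^2(V\times V)$. The orbit of $0$ is bounded, by Proposition \ref{prop: bounded} and the inequality $\|c\|\leq|c|$. So Lemma \ref{lem: centre} provides a vector $\xi$ with $\xi=g\xi+[x,gx]$ for all $g\in K$.

Round its coordinates to integers by setting $m(e)=\lfloor\xi(e)+\frac12\rfloor$ for $e\in V\times V$. As $\xi$ is square summable, $m$ has finite support, so it is a chain. Rounding commutes with permuting the coordinates and with adding integer vectors. Hence $m=gm+[x,gx]$ for all $g\in K$. Applying $\partial$, we obtain
\[
x+\partial m=g\,(x+\partial m)\qquad\text{for all } g\in K.
\]
The coefficients of $x+\partial m\in\Z[V]$ add up to $1$, so its support is a non-empty finite $K$-invariant subset of $V$. The stabilizer in $K$ of a point of this subset has finite index in $K$ and belongs to $\mF$.

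When $\mF$ is the family of virtually cyclic subgroups, this says that $K$ has a virtually cyclic subgroup of finite index. Therefore $K$ is virtually cyclic. \qed

\medskip

We now turn to the corollary. The tree used in its proof is the standard one for an ascending union (see \cite[I.6.1]{Serre}).

\begin{proof}[Proof of the Corollary]
We always have $\cd_{\mF}(G)\leq\gd_{\mF}(G)$. If $\cd_{\mF}(G)\leq1$, then all finitely generated subgroups lie in $\mF$, by the Main Theorem. Assume conversely that they do, and write $G$ as the union of a sequence $K_1\leq K_2\leq\cdots$ of members of $\mF$. Joining each coset $gK_n$ to $gK_{n+1}$ gives a $G$-tree with vertex set $\coprod_n G/K_n$ and with stabilizers in $\mF$. Any $H\in\mF$ is finitely generated, so it lies in some $K_n$ and its fixed point set is a non-empty subtree. Hence $\gd_{\mF}(G)\leq1$.
\end{proof}

\begin{remark}
Grant, Meir and Patchkoria \cite{GMP} prove that a finite group has cohomological dimension at least two for every family of proper subgroups. With this result, the conclusion of the Main Theorem improves to $K\in\mF$, so the condition on overgroups in the Corollary can be dropped. Indeed, choose a normal subgroup $N$ of finite index in $K$ with $N\in\mF$, and consider the family $\mF'=\{H/N \mid N\leq H\leq K,\ H\in\mF\}$. Restricting $\orb$-modules to the orbits $G/H$ with $H/N\in\mF'$ is an exact functor to $\mathcal{O}_{\mF'}(K/N)$-modules. It preserves $\underline{\Z}$ and sends each free module $\Z[-,Y]$ to the free module $\Z[-,Y^N]$. So $\cd_{\mF'}(K/N)\leq1$, which forces $K/N\in\mF'$.
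\end{remark}

\end{document}
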